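\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the hitting time theorem for non-uniform random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooley, Del Giudice, Kang and Spr\"ussel studied the simplicial complex generated by a non-uniform random hypergraph whose edges arrive one at a time. Their main theorem states that, with high probability, this complex is cohomologically $j$-connected over an arbitrary abelian group from the moment its last minimal obstruction disappears, and at no earlier time.

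We give a short, self-contained proof. The supercritical case rests on one union bound, which covers all times, all support sizes and all coefficient groups at once. The subcritical case rests on a dimension count. The argument also gives the cohomology in the critical window and the hitting time for integer homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Erd\H{o}s and R\'enyi~\cite{ER} showed that a random graph on $n$ vertices becomes connected when its edge density is about $\log n/n$. Bollob\'as and Thomason~\cite{BT} located the transition exactly: if edges are inserted in random order, then the edge which covers the last isolated vertex is very likely to be the one which connects the graph.

Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW} found the analogous threshold for random $d$-complexes with complete $(d-1)$-skeleton, where connectedness is replaced by the vanishing of the $(d-1)$-th cohomology group over a fixed finite group. Hitting time versions over $\FF_2$ are due to Kahle and Pittel~\cite{KP} for $d=2$ and to Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS20} for all $d$. For integer homology, Hoffman, Kahle and Paquette~\cite{HKP} found the order of the threshold. The hitting time was then determined by {\L}uczak and Peled~\cite{LP} for $d=2$ and by Newman and Paquette~\cite{NP} in general.

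In~\cite{CDKS}, Cooley, Del Giudice, Kang and Spr\"ussel treat a model in which simplices of all dimensions arrive at their own rates, and they allow any abelian coefficient group. Connectedness is not monotone in this model, so the whole evolution of the process has to be controlled. Their proof is long, and we know of no other. The purpose of this paper is to give a short one.

\subsection{Model}
Fix integers $1\le j<d$. The letter $R$ always denotes a non-trivial abelian group. A \emph{direction} is a vector $\bar{\mathbf p}=(\bar p_1,\dots,\bar p_d)$ of non-negative reals depending on $n$.

\begin{definition}
For $1\le k\le d$, give each $(k+1)$-set $K\subseteq[n]$ an independent \emph{birth time} $\tau_K$, uniform on $[0,1/\bar p_k]$ (and infinite if $\bar p_k=0$). Singletons are born at time $0$. For $\tau\ge0$, the complex $\cG_\tau$ consists of all non-empty subsets of the sets born by time $\tau$.
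\end{definition}

This is the process of~\cite{CDKS}. There it is assumed that $\bar p_d\ne0$, so that the process is constant from time $\tau_{\max}=1/\bar p_d$ on.

\begin{definition}
A complex $\cG$ is \emph{$R$-cohomologically $j$-connected} if its reduced cohomology satisfies $\tilde H^i(\cG;R)=0$ for all $0\le i\le j$.
\end{definition}

The condition for $i=0$ says that $\cG$ is topologically connected; it is written as $H^0(\cG;R)=R$ in~\cite{CDKS}. For $i\ge1$ we have $\tilde H^i=H^i$.

\subsection{Main results}
We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'. The minimal obstructions $\hat M_{j,k}$ of~\cite{CDKS} are recalled in Definition~\ref{def:M}. We work with \emph{weakly $j$-critical} directions (Definition~\ref{def:crit}), which include all the $j$-critical directions of~\cite{CDKS}. The following theorem therefore contains \cite[Theorem~1.4]{CDKS}.

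\begin{thm}[Hitting time]\label{thm:main}
Let $\bar{\mathbf p}$ be weakly $j$-critical, let $\omega=\omega(n)\to\infty$, and put
\[
\tau_j^*:=\sup\{\tau\ge0:\ \cG_\tau\text{ contains a copy of }\hat M_{j,k}\text{ for some }j\le k\le d\}.
\]
Then whp the following hold, simultaneously for all $R$.
\begin{enumerate}
\item[(a)] $\tau_j^*=1+o(\omega/\log n)$.
\item[(b)] $\cG_\tau$ is not $R$-cohomologically $j$-connected for any $\tau<\tau_j^*$.
\item[(c)] $\cG_\tau$ is $R$-cohomologically $j$-connected for every $\tau\ge\tau_j^*$.
\end{enumerate}
\end{thm}

With little extra work we also recover the description of the critical window in \cite[Theorem~1.5 and Corollary~1.6]{CDKS}. The mean $\cE=\Theta(1)$ is given in~\eqref{eq:E}.

\begin{thm}[Rank in the critical window]\label{thm:rank}
Let $\bar{\mathbf p}$ be weakly $j$-critical and let $\tau=1+O(1/\log n)$. There is a random variable $Y$, at total variation distance $o(1)$ from the Poisson distribution with mean $\cE$, such that whp $H^j(\cG_\tau;R)\cong R^Y$. Moreover, $\cG_\tau$ is $R$-cohomologically $j$-connected with probability $e^{-\cE}+o(1)$.
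\end{thm}

\subsection{Proof techniques}
The main step is to exclude unexpected cocycles in the supercritical case. The condition for a cochain supported in a family $S$ to be a cocycle is a system of integer linear equations. By a pigeonhole argument, all of these equations follow from those given by a family $T$ of only $O(|S|)$ simplices. The pair $(S,T)$ then determines a large family of sets which cannot have been born, whatever the values of the cocycle. We take a union bound over the pairs $(S,T)$, counting them as labelled trees. This replaces the two separate enumerations of small and large supports in \cite[Section~8]{CDKS}, including the exploration matrices, and also the argument which extends them to later times.

In the subcritical case, the proof in~\cite{CDKS} rescales the direction for each dimension $i\le j$ and follows obstructions, together with cycles that witness them, through three time ranges. Up to a small constant time we need no witnesses. Local $i$-cocycles simply outnumber the $(i-1)$-simplices, so they cannot all be coboundaries. One second moment estimate then serves for all dimensions and all ranges.

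Several ingredients are borrowed, although we prove all of them here. Flowers and their cocycles, Lemmas~\ref{lem:obs}(i), \ref{lem:local} and~\ref{lem:apex}, and the observation that no obstruction is created late come from~\cite{CDKS20,CDKS}. So does the idea of counting a support together with simplices that connect it, which is called traversability there. The averaging in Lemma~\ref{lem:expand} is that of Meshulam and Wallach \cite[Proposition~3.1]{MW}. Newman and Paquette~\cite{NP} also restrict the cocycle equations to a fixed support; following~\cite{HKP,LP}, they then bound the torsion and treat one prime at a time. Lemma~\ref{lem:lattice} is the standard subset-sum argument for dissociated sets (see e.g.~\cite{ES,LY}). Counting local cocycles to force non-vanishing homology is familiar from~\cite{ALLM}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from four lemmas, which are proved in Sections~\ref{sec:obs}--\ref{sec:super}. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, and Section~\ref{sec:remarks} discusses coefficients.

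\section{Preliminaries}\label{sec:prelim}

We assume throughout that $n$ is large. Implicit constants never depend on $R$. In families of sets of vertices we only consider sets of size at most $d+1$.

\subsection{Parametrisation}
For $0\le i\le j\le k\le d$ put
\[
D_i:=\sum_{l=i+1}^d\frac{\bar p_l\,n^{l-i}}{(l-i)!},\qquad D:=D_j,\qquad
m_k:=n^{k+1}\min\{\bar p_k,1\}\,e^{-(k-j+1)D}.
\]
Thus $D_i$ is roughly the rate at which larger sets cover a given $(i+1)$-set.

\begin{definition}\label{def:crit}
A direction is \emph{weakly $j$-critical} if
\begin{enumerate}
\item[(P1)] $\bar p_k=O(n^{j-k}\log n)$ for all $1\le k\le d$;
\item[(P2)] $\bar p_{k_0}=\Theta(n^{j-k_0}\log n)$ for some $k_0>j$;
\item[(P3)] $\max_{j\le k\le d}m_k=\Theta(1)$.
\end{enumerate}
\end{definition}

Let us check that a $j$-critical direction in the sense of \cite[Definitions~2.1 and~2.3]{CDKS} has these properties. There $\bar p_k$ is a constant multiple of $(\bar\alpha_k\log n+\bar\beta_k)n^{j-k-\bar\gamma_k}$, the constant being $(k-j)!$ for $k\ge j$. The constants $\bar\alpha_k,\bar\gamma_k\ge0$ satisfy $\bar\alpha_k\bar\gamma_k=0$, and $\bar\alpha_{k_0}>0$ for some $k_0>j$. If $\bar\gamma_k=0$, then $\bar\beta_k=o(\log n)$, and if $\bar\alpha_k=0$, then $\bar\beta_k$ is zero or $n^{o(1)}$. This gives (P1) and (P2). Criticality means that the maximum of
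\[
(j+1-\bar\gamma_k)\log n+\xi_k-(k-j+1)D+\bar\nu_k
\]
over all $k\ge j$ with $\bar p_k\ne0$ is zero. Here $\bar\nu_k$ is a constant, and $\xi_k=0$ if $\bar p_k>1$ (which forces $k=j$ and $\bar\gamma_j=0$). Otherwise $\xi_k=\log\log n$ if $\bar\alpha_k>0$, and $\xi_k=\log\bar\beta_k$ if $\bar\alpha_k=0$. In each case the displayed expression is $\log m_k+O(1)$, which gives (P3).

From now on we fix a weakly $j$-critical direction. By (P1) and (P2),
\[
D_i=\Theta(n^{j-i}\log n),\qquad\text{and in particular}\qquad D=\Theta(\log n).
\]
The \emph{weight} of a set $K$ with $|K|\ge2$ is $w(K):=\bar p_{|K|-1}$, and the weight $w(\cB)$ of a family is the sum of the weights of its members. Then
\begin{equation}\label{eq:basic}
\Pr(\tau_K\le t)=\min\{tw(K),1\},\qquad
\Pr(\text{no member of $\cB$ is born by time $t$})\le e^{-tw(\cB)}.
\end{equation}

\begin{lem}\label{lem:weight}
Let $0\le i\le j$ and let $\cP$ be a family of $q=O(1)$ sets of size $i+1$. From the family of all sets that properly contain a member of $\cP$, delete any number of sets containing two members of $\cP$ and $O(1)$ further sets. The remaining family $\cB$ has weight $qD_i+O(D_i/n)$. If $t=O(n^{i-j})$, then the probability that no member of $\cB$ is born by time $t$ is $(1+o(1))e^{-qtD_i}$.
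\end{lem}

\begin{proof}
For each $k>i$, the family $\cB$ has $qn^{k-i}/(k-i)!+O(n^{k-i-1})$ members of size $k+1$. This gives the weight. Since $tD_i=O(\log n)$ and $tw(K)=O(\log n/n)$ for $K\in\cB$, we have $\prod_{K\in\cB}(1-tw(K))=\exp(-qtD_i+O(\log^2n/n))$.
\end{proof}

\subsection{Cohomology}
We use the augmented chain complex, in which the empty set is the only $(-1)$-simplex, and we orient simplices by the order of $[n]$ unless another order is indicated. An $i$-cochain $f$ is a homomorphism from the integer $i$-chains to $R$, and $\delta f=f\circ\partial$. Its \emph{support} is the family of $i$-simplices on which it is non-zero. Coboundaries vanish on cycles. The full simplex $\Delta$ on $[n]$ has trivial reduced cohomology.

\subsection{Flowers}
Let $0\le i\le k$, let $K$ be a $(k+1)$-set and let $C\subset K$ with $|C|=i$. The \emph{flower} in $K$ with \emph{centre} $C$ is
\[
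\cF(K,C):=\{C\cup\{x\}:x\in K\setminus C\},
\]
and its $k-i+1$ members are its \emph{petals}. If $k=i$, the only petal is $K$, and we always take $C$ to consist of the first $i$ vertices of $K$.

\begin{definition}\label{def:M}
Let $\cG$ be a complex on $[n]$.
\begin{enumerate}
\item[(i)] The pair $(K,C)$ is a \emph{copy of $M_{i,k}$}, with \emph{carrier} $K$, if $K\in\cG$ and every simplex containing a petal is a subset of $K$.
\item[(ii)] An \emph{apex} of a $(j+1)$-set $B$ is a vertex $a\notin B$ such that $J\cup\{a\}\in\cG$ for all $j$-subsets $J$ of $B$.
\item[(iii)] A \emph{copy of $\hat M_{j,k}$} is a copy $(K,C)$ of $M_{j,k}$ together with a petal and an apex $a\notin K$ of that petal.
\end{enumerate}
We write $M_i$ and $\hat M_j$ when $k$ is not specified.
\end{definition}

A carrier is a maximal simplex, so a petal of a copy lies in no carrier but its own. Let $\cB(K,C)$ be the family of sets which contain a petal and are not subsets of $K$. Since maximal simplices of $\cG_\tau$ have themselves been born, $(K,C)$ is a copy in $\cG_\tau$ precisely when
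\begin{equation}\label{eq:life}
\tau_K\le\tau<\min\{\tau_{K'}:K'\in\cB(K,C)\}.
\end{equation}
Lemma~\ref{lem:weight} applies to $\cB(K,C)$, and to any union of boundedly many such families, with $\cP$ the family of all the petals involved.

\section{Hitting Time Theorem: proof of Theorem~\ref{thm:main}}\label{sec:main}

Put
\[
\omega_0:=\min\{\sqrt\omega,\log\log\log n\},\qquad \tau^\pm:=1\pm\frac{\omega_0}{\log n}.
\]

\subsection{Hitting time and subcritical case}
We use two deterministic criteria for non-vanishing.

\begin{lem}\label{lem:obs}
Let $\cG$ be a complex on $[n]$.
\begin{enumerate}
\item[(i)] If $\cG$ contains a copy of $\hat M_j$, then $H^j(\cG;R)\ne0$.
\item[(ii)] If more than $\binom ni$ simplices carry a copy of $M_i$, then $\tilde H^i(\cG;R)\ne0$.
\end{enumerate}
\end{lem}

The first criterion applies from any small constant time up to $\tau_j^*$, and the second applies before that.

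\begin{lem}\label{lem:hit}
Fix $0<\eps<1/2$. Whp $\tau^-<\tau_j^*\le\tau^+$, and for every $\tau\ge\eps$,
\[
\tau<\tau_j^*\iff\cG_\tau\text{ contains a copy of }M_j\iff\cG_\tau\text{ contains a copy of }\hat M_j.
\]
\end{lem}

\begin{lem}\label{lem:sub}
There is a constant $0<\eps<1/2$ such that whp, for every $\tau\le\eps$, there is some $0\le i\le j$ for which more than $\binom ni$ simplices of $\cG_\tau$ carry a copy of $M_i$.
\end{lem}

\subsection{Supercritical case}
From time $\tau^-$ on, flowers account for all cohomology up to dimension $j$.

\begin{lem}\label{lem:super}
Whp the following hold for all $\tau\ge\tau^-$ and all $R$.
\begin{enumerate}
\item[(i)] $\tilde H^i(\cG_\tau;R)=0$ for $0\le i<j$.
\item[(ii)] $H^j(\cG_\tau;R)$ is generated by the classes of cocycles whose support is the flower of a copy of $M_j$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}
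Take $\eps$ from Lemma~\ref{lem:sub}. Statement (a) follows from Lemma~\ref{lem:hit}, because $\omega_0=o(\omega)$. Statement (b) follows from Lemmas~\ref{lem:sub} and~\ref{lem:obs}(ii) for $\tau\le\eps$, and from Lemmas~\ref{lem:hit} and~\ref{lem:obs}(i) for $\eps\le\tau<\tau_j^*$. If $\tau\ge\tau_j^*$, then by Lemma~\ref{lem:hit} we have $\tau\ge\tau^-$ and $\cG_\tau$ contains no copy of $M_j$. Hence Lemma~\ref{lem:super} gives (c).\qed

\section{Minimal obstructions}\label{sec:obs}

Let $M=(K,C)$ be a copy of $M_i$. An $(i+1)$-simplex containing a petal lies in $K$, so it has the form $C\cup\{x,y\}$ and contains exactly two petals. For a cochain $f$ supported in the flower, the cocycle condition on this simplex reads $f([C,x])=f([C,y])$, where $[C,x]$ lists $C$ in increasing order followed by $x$. The cocycles supported in the flower are therefore exactly the cochains $f_{M,r}$, for $r\in R$, which take the value $r$ on every $[C,x]$ with $x\in K\setminus C$ and vanish outside the flower.

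\begin{proof}[Proof of Lemma~\ref{lem:obs}]
Fix $r\in R\setminus\{0\}$. It suffices to find a copy $M$ and a cycle $z$ of $\cG$ with $f_{M,r}(z)\ne0$.

(i) Let $P$ be the given petal and $a$ its apex. The cycle $z=\partial(P\cup\{a\})$ involves no other petal, so $f_{M,r}(z)=\pm r$.

(ii) Choose one copy $M$ on each carrier, and one petal $P_M$ of it. The boundaries of these petals lie in a free abelian group of rank at most $\binom ni$, so they are linearly dependent. Hence there is a cycle $z=\sum_Mz_MP_M$ whose integer coefficients have greatest common divisor $1$. Then $z_Mr\ne0$ for some $M$. The chosen flowers are disjoint, so $f_{M,r}(z)=\pm z_Mr\ne0$.
\end{proof}

Flowers are the smallest possible traces of a cocycle on a simplex.

\begin{lem}[{\cite[Lemma~4.10]{CDKS}}]\label{lem:local}
Let $S$ be the support of a $j$-cocycle, and let $K$ be a $k$-simplex, $k>j$, which contains a member of $S$. Then $K$ contains at least $k-j+1$ members of $S$, and if equality holds, they form a flower in $K$.
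\end{lem}

\begin{proof}
No $(j+2)$-subset of $K$ contains exactly one member of $S$. Fix $\sigma\in S$ with $\sigma\subset K$. For each $x\in K\setminus\sigma$, the set $\sigma\cup\{x\}$ thus contains a second member $\sigma_x=(\sigma\setminus\{y_x\})\cup\{x\}$. Together with $\sigma$, this gives $k-j+1$ members. Suppose that $K$ contains no others. For $x'\ne x$, a second member in $\sigma_x\cup\{x'\}$ contains $x'$ and so equals $\sigma_{x'}$. Hence $y_x\notin\sigma_{x'}$, that is, $y_x=y_{x'}$. So all $y_x$ are the same vertex $y$, and the members form $\cF(K,\sigma\setminus\{y\})$.
\end{proof}

\section{Finding minimal obstructions}

The next lemma is the only second moment estimate in the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:second}
Let $0\le i\le j$, $i\le k\le d$ and $0\le u\le t=O(n^{i-j})$. Let $\pi$ be the probability that a given $(k+1)$-set is born by time $u$, and suppose that
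\[
\mu:=\binom n{k+1}\,\pi\,e^{-(k-i+1)tD_i}\to\infty.
\]
Then whp at least $\mu/2$ sets carry a copy of $M_{i,k}$ which is present throughout $[u,t]$.
\end{lem}

\begin{proof}
Fix a centre $C$ in each $(k+1)$-set $K$. Let $A_K$ be the event that $(K,C)$ is a copy throughout $[u,t]$, and let $X$ count the events $A_K$ that occur. By~\eqref{eq:life} and Lemma~\ref{lem:weight}, $\EE X=(1+o(1))\mu$.

Let $K\ne K'$. If one of these sets contains a petal of the other, then $A_K$ and $A_{K'}$ exclude each other. Otherwise there are $2(k-i+1)$ distinct petals, and Lemma~\ref{lem:weight} gives $\Pr(A_K\cap A_{K'})=(1+o(1))\Pr(A_K)\Pr(A_{K'})$. Hence $\EE X^2\le\EE X+(1+o(1))(\EE X)^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:apex}
For every constant $\eps>0$, whp every $(j+1)$-set has at least $n/4$ apexes in $\cG_\eps$, and hence in every $\cG_\tau$ with $\tau\ge\eps$.
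\end{lem}

\begin{proof}
Fix a $(j+1)$-set $B$ and split $[n]\setminus B$ into parts $A$ and $A'$ with $|A|=\lceil n/2\rceil$. Call $a\in A$ good if, for every $j$-subset $J$ of $B$, some set $J\cup\{a\}\cup Q$ with $Q\in\binom{A'}{k_0-j}$ is born by time $\eps$. Good vertices are apexes. By~\eqref{eq:basic} and (P2), each $a\in A$ fails to be good with probability at most $n^{-\Omega(1)}$, and these failures are independent. So the probability of at least $n/4$ failures is at most $2^nn^{-\Omega(n)}$. Now take a union bound over $B$.
\end{proof}

\section{Determining the hitting time: proof of Lemma~\ref{lem:hit}}

We show that each of the following three statements holds whp.

\emph{Some copy of $M_j$ is present throughout $[\eps,\tau^-]$.} Apply Lemma~\ref{lem:second} to this interval, with $i=j$ and with $k$ maximising $m_k$. By (P3),
\[
\mu=\Theta\big(m_ke^{(k-j+1)(1-\tau^-)D}\big)=e^{\Theta(\omega_0)}\to\infty.
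\]

\emph{No copy of $M_j$ is present at time $\tau^+$.} By~\eqref{eq:life}, Lemma~\ref{lem:weight} and (P3), the expected number of copies is $O\big(\sum_km_ke^{-(\tau^+-1)D}\big)=o(1)$.

\emph{No copy of $M_j$ is created after time $\tau^-$.} By~\eqref{eq:life}, a pair $(K,C)$ with $|K|=k+1$ becomes a copy after $\tau^-$ only if $K$ is born after $\tau^-$ and before all members of $\cB(K,C)$. This is impossible if $\bar p_k>2$. Otherwise, by~\eqref{eq:basic} and Lemma~\ref{lem:weight}, the expected number of such pairs is at most
\[
O(n^{k+1})\int_{\tau^-}^\infty\bar p_k\,e^{-t((k-j+1)D-o(1))}\,dt
=O\left(\frac{m_k\,e^{O(\omega_0)}}{D}\right)=o(1).
\]

By the third statement and~\eqref{eq:life}, a copy which is present at a time $\tau\ge\tau^-$ is present throughout $[\tau^-,\tau]$. Together with the first two statements, this shows that the times $\tau\ge\eps$ at which there is a copy of $M_j$ form an interval $[\eps,\tau')$ with $\tau^-<\tau'\le\tau^+$. By Lemma~\ref{lem:apex}, whp every copy of $M_j$ at any such time extends to a copy of $\hat M_j$. Hence $\tau'=\tau_j^*$, and the lemma follows.\qed

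\section{Subcritical case: proof of Lemma~\ref{lem:sub}}

For $0\le i\le j$ put $t_i:=\eps n^{i-j}$, where the constant $0<\eps<1/2$ is so small that $(d+1)t_iD_i\le\frac13\log n$ for all these $i$. The exponential factor in Lemma~\ref{lem:second} is then at least $n^{-1/3}$ for $t=t_i$, and it is $1-o(1)$ for $t=t_i/\sqrt n$.

On $[0,t_0]$ we apply Lemma~\ref{lem:second} with $i=k=0$, which counts isolated vertices, and obtain $\mu\ge n^{2/3}$. For $1\le i\le j$ we apply it twice with $k=k_0$. By (P2) we have $\binom n{k_0+1}\pi=\Theta(un^{j+1}\log n)$, so
\[
\mu=\Omega(n^i\log n)\ \text{ on }\ [t_{i-1},t_i/\sqrt n\,],\qquad
\mu=\Omega(n^{i+1/6})\ \text{ on }\ [t_i/\sqrt n,t_i].
\]
In every case $\mu\to\infty$ and $\mu/2>\binom ni$. These $2j+1$ intervals cover $[0,\eps]$.\qed

\section{Critical and supercritical cases: proof of Lemma~\ref{lem:super}}\label{sec:super}

In this section we extend cochains of $\cG_\tau$ by zero to the full simplex $\Delta$, and $\delta$ is the coboundary operator of $\Delta$. Thus $f$ is a cocycle of $\cG_\tau$ if $\delta f$ vanishes on the simplices of $\cG_\tau$.

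\subsection{Lower dimensions}
Assume the conclusion of Lemma~\ref{lem:apex} with $\eps=1/2$, and let $\tau\ge\tau^-$. Then $\cG_\tau$ contains every $j$-set. For (i) it therefore suffices to show that, for $i<j$, every $i$-cocycle $f$ of $\cG_\tau$ is a cocycle of $\Delta$. This is clear if $i<j-1$. If $i=j-1$, take any $(j+1)$-set $B$ and an apex $a$ of it. All $(j+1)$-subsets of $B\cup\{a\}$ other than $B$ are simplices, so $0=\delta\delta f(B\cup\{a\})=\pm\delta f(B)$. This proves (i).

\subsection{Irreducible cocycles}
Call a non-zero $j$-cocycle $f$ of $\cG_\tau$ \emph{irreducible} if no cocycle in its cohomology class has smaller support, and no restriction of $f$ to a non-empty proper part of its support is a cocycle. Any other non-zero cocycle is cohomologous to a cocycle of smaller support or is the sum of two such cocycles. By induction, the classes of irreducible cocycles generate $H^j(\cG_\tau;R)$.

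Let $\cV(f)$ be the family of sets having a $(j+2)$-subset on which $\delta f$ is non-zero.

\begin{lem}\label{lem:expand}
There is a constant $c=c(d)>0$ such that every irreducible cocycle $f$ with support of size $s$ satisfies
\[
w(\cV(f))\ge W(s):=
\begin{cases}
sD-1&\text{if }s\le4d/c,\\
csD&\text{if }s>4d/c.
\end{cases}
\]
\end{lem}

\begin{proof}
For a vertex $v$, define a $(j-1)$-cochain of $\Delta$ by $f_v(J):=f([v,J])$ if $v\notin J$, and $f_v(J):=0$ otherwise. Expanding the coboundaries gives
\[
(f-\delta f_v)(\sigma)=
\begin{cases}
\delta f([v,\sigma])&\text{if }v\notin\sigma,\\
0&\text{if }v\in\sigma.
\end{cases}
\]
The restriction of $f-\delta f_v$ to $\cG_\tau$ is cohomologous to $f$, so its support has size at least $s$. Hence every vertex lies in at least $s$ of the $(j+2)$-sets in $\cV(f)$, and there are at least $sn/(j+2)$ such sets. By double counting, for each $j<k\le d$ the number of $(k+1)$-sets in $\cV(f)$ is at least
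\[
\frac{sn}{j+2}\binom{n-j-2}{k-j-1}\Big/\binom{k+1}{j+2}\ge cs\,\frac{n^{k-j}}{(k-j)!}
\]
for a suitable $c$. Thus $w(\cV(f))\ge csD$ for every $s$.

Furthermore, $\cV(f)$ includes every set of size at least $j+2$ which contains exactly one member of the support. For bounded $s$, Lemma~\ref{lem:weight} therefore gives $w(\cV(f))\ge sD-o(1)$.
\end{proof}

\subsection{Certificates}
The family $\cV(f)$ depends on the values of $f$. The next lemma lets us replace it by a larger family which is determined by the support and a few simplices.

\begin{lem}\label{lem:lattice}
There is a constant $b=b(j)$ such that, for all $s\ge1$, every set of vectors in $\ZZ^s$ of $\ell_1$-norm at most $j+2$ has a subset of size at most $bs$ which generates the same subgroup.
\end{lem}

\begin{proof}
Pick vectors $v_1,\dots,v_m$ from the set for as long as possible, each outside the subgroup generated by its predecessors. They generate the same subgroup as the whole set. Their $2^m$ subset sums are distinct, since an equality between two of them would express some $v_l$ in terms of earlier vectors. All these sums have $\ell_1$-norm at most $(j+2)m$. Counting the choices of signs and absolute values, we obtain
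\[
2^m\le2^s\binom{(j+2)m+s}{s}\le\Big(2e\Big((j+2)\frac ms+1\Big)\Big)^s.
\]
So $x=m/s$ satisfies $2^x\le2e((j+2)x+1)$, which bounds $x$ in terms of $j$.
\end{proof}

Let $S$ be a family of $(j+1)$-sets. For a $(j+2)$-set $\rho$, let $\partial_S\rho\in\ZZ^S$ be its boundary with all terms outside $S$ deleted. For a family $T$, let $L(S,T)$ be the subgroup of $\ZZ^S$ generated by the vectors $\partial_S\rho$, where $\rho$ runs over the $(j+2)$-subsets of members of $T$. A cochain $f$ supported in $S$ is a homomorphism $\ZZ^S\to R$, and $\delta f(\rho)=f(\partial_S\rho)$. So if $S\subseteq\cG_\tau$, then $f$ is a cocycle of $\cG_\tau$ exactly when it vanishes on $L(S,\cG_\tau)$. Put
\[
\cU(S,T):=\{K: L(S,\{K\})\not\subseteq L(S,T)\}.
\]
This family is disjoint from $T$.

\begin{definition}
Let $j<k\le d$ and $s\ge k-j+2$. An \emph{$(s,k)$-certificate} is a pair $(S,T)$, where $S$ consists of $s$ sets of size $j+1$ and $T$ consists of at most $bs$ larger sets, at least one of which has size $k+1$, such that
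\begin{enumerate}
\item[(T1)] the bipartite graph of inclusions between $S$ and $T$ is connected;
\item[(T2)] $w(\cU(S,T))\ge W(s)$.
\end{enumerate}
It is \emph{valid} at time $\tau$ if all members of $T$ and no members of $\cU(S,T)$ are born by time $\tau$.
\end{definition}

Whether a pair is a certificate depends neither on $R$ nor on the birth times.

\begin{lem}\label{lem:cert}
Let $f$ be an irreducible cocycle of $\cG_\tau$ whose support $S$ is not the flower of a copy of $M_j$. Then some certificate is valid at time $\tau$.
\end{lem}

\begin{proof}
First, $S$ is not a flower in any simplex $K$ of $\cG_\tau$. Otherwise, since $S$ is not the flower of a copy, some petal $P$ and some vertex $v\notin K$ would form a simplex, and $\delta f(P\cup\{v\})=\pm f(P)\ne0$. In particular, $s:=|S|\ge2$.

Apply Lemma~\ref{lem:lattice} to the vectors $\partial_S\rho$ with $\rho\in\cG_\tau$, and for each selected vector choose a set which contains the corresponding $\rho$ and is born by time $\tau$. This gives a family $T$ of at most $bs$ sets with
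\[
L(S,T)=L(S,\cG_\tau).
\]
Discarding zero vectors, we may assume that each member of $T$ contains a member of $S$. The displayed equality shows that no member of $\cU(S,T)$ is born by time $\tau$. Since $f$ vanishes on $L(S,T)$, we have $\cV(f)\subseteq\cU(S,T)$, and Lemma~\ref{lem:expand} gives (T2).

Let $S'\ne\emptyset$ be the part of $S$ in one component of the inclusion graph. Every generator of $L(S,T)$ is supported either in $S'$ or in $S\setminus S'$. So the restriction of $f$ to $S'$ vanishes on $L(S,T)$ and is a cocycle of $\cG_\tau$. Irreducibility gives $S'=S$, which proves (T1).

As $s\ge2$, it follows that $T$ has a member, of size $k+1$ say. Since $S$ is not a flower in this simplex, Lemma~\ref{lem:local} gives $s\ge k-j+2$.
\end{proof}

\subsection{The union bound}
By Lemma~\ref{lem:cert}, the following statement completes the proof of Lemma~\ref{lem:super}(ii).

\begin{lem}\label{lem:union}
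Whp no certificate is valid at any time $\tau\ge\tau^-$.
\end{lem}

\begin{proof}
Fix an $(s,k)$-certificate $(S,T)$. Suppose that it is valid at some time in $[\ell\tau^-,(\ell+1)\tau^-)$, where $\ell\ge1$ is an integer. Then all of $T$ is born by time $\ell+1\le2^\ell$, and no member of $\cU(S,T)$ is born by time $\ell\tau^-$. These two events are independent. By~\eqref{eq:basic}, the probability that $(S,T)$ is valid at some time $\tau\ge\tau^-$ is thus at most
\begin{equation}\label{eq:one}
\sum_{\ell\ge1}\big(2^{bs}e^{-\tau^-W(s)}\big)^\ell\prod_{K\in T}w(K)
\le2^{bs+1}e^{-\tau^-W(s)}\prod_{K\in T}w(K),
\end{equation}
where we used $W(s)=\Omega(s\log n)$.

Next we sum $\prod_{K\in T}w(K)$ over all $(s,k)$-certificates. By (T1), each of them can be read off from a spanning tree of its inclusion graph, rooted at a $(k+1)$-set. This tree has $N\le(b+1)s$ nodes, and there are at most $4^N$ rooted plane trees on $N$ nodes. Given the shape, we choose the sets from the root downwards.
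\begin{itemize}
\item The choices for the root have total weight at most $n^{k+1}\bar p_k$. This is $O(e^{(k-j+1)D})$ by (P3), because $\bar p_k<1$ for $k>j$.
\item A node in $S$ is a subset of its parent, so there are at most $2^{d+1}\le D$ choices.
\item Any other node in $T$ properly contains its parent, a $(j+1)$-set, so the choices have total weight at most $D$.
\end{itemize}
The sum is therefore at most $O(e^{(k-j+1)D})\sum_{N\le(b+1)s}(4D)^N$. Together with~\eqref{eq:one}, this bounds the probability that some $(s,k)$-certificate is valid at some time $\tau\ge\tau^-$ by
\[
\exp\big((k-j+1)D-\tau^-W(s)+O(s\log\log n)\big),
\]
uniformly in $s$. If $s\le4d/c$, the exponent is at most $-D+o(\log n)$, because $s\ge k-j+2$ and $\tau^-=1-o(1)$. If $s>4d/c$, then $k-j+1\le d<cs/4$, so the exponent is at most $-csD/2$. Since $D=\Theta(\log n)$, the sum over all $s$ and $k$ is $o(1)$.
\end{proof}

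This completes the proof of Theorem~\ref{thm:main}.

\section{Rank in the critical window: proof of Theorem~\ref{thm:rank}}\label{sec:rank}

Let $Y$ be the number of copies of $M_j$ in $\cG_\tau$. By~\eqref{eq:life} and Lemma~\ref{lem:weight}, $\EE Y=(1+o(1))\cE$, where
\begin{equation}\label{eq:E}
\cE:=\frac{m_j\,e^{(1-\tau)D}}{(j+1)!}+\sum_{k=j+1}^d\frac{m_k\,e^{(k-j+1)(1-\tau)D}}{j!\,(k-j+1)!}.
\end{equation}
By (P3) we have $\cE=\Theta(1)$. Passing to subsequences, we may assume that $\cE$ converges.

Fix $\ell\ge1$ and consider $\ell$-tuples of distinct pairs $(K,C)$. Call a tuple compatible if none of its sets $K$ lies in the family $\cB(K',C')$ of another of its pairs. Only compatible tuples can consist of copies, and in such a tuple flowers in different sets $K$ are disjoint. By Lemma~\ref{lem:weight}, a compatible tuple with $q$ distinct petals consists of copies with probability
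\[
(1+o(1))\,e^{-q\tau D}\prod_K\min\{w(K),1\},
\]
where the product runs over its distinct sets $K$.

If no $K$ is repeated, this is asymptotically the product of the individual probabilities. For given sizes, all but an $O(1/n)$ fraction of the tuples have pairwise disjoint sets $K$ and so are compatible. Tuples without repetition thus contribute $(1+o(1))\cE^\ell$ to the $\ell$-th factorial moment of $Y$. If some $K$ is repeated, then it holds two different flowers, so $q\ge1+\sum_K(|K|-j)$. By (P3), these tuples contribute $O(e^{-\tau D})=o(1)$. Hence the $\ell$-th factorial moment is $\cE^\ell+o(1)$ for every $\ell$, which implies the Poisson approximation (see \cite[Section~6.1]{JLR}). The case $\ell=2$ also shows that whp all copies have different carriers, and Markov's inequality shows that whp $Y\le\log n$.

Now consider the homomorphism $R^Y\to H^j(\cG_\tau;R)$ which sends $(r_M)_M$ to the class of $\sum_Mf_{M,r_M}$. Since $\tau\ge\tau^-$, whp it is surjective by Lemma~\ref{lem:super}(ii). By Lemma~\ref{lem:apex}, whp every petal $P$ of every copy $M$ has an apex $a$ outside all carriers. The sum takes the value $\pm r_M$ on the cycle $\partial(P\cup\{a\})$, so the homomorphism is also injective. Finally, by Lemma~\ref{lem:super}(i), the probability that $\cG_\tau$ is $R$-cohomologically $j$-connected is $\Pr(Y=0)+o(1)=e^{-\cE}+o(1)$.\qed

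\section{Concluding remarks}\label{sec:remarks}

\subsection{Infinite coefficient groups}
The union bound for large supports in the arXiv version of~\cite{CDKS} (Claim~8.12) runs over supports and connecting simplices, while the excluded sets depend on the values of the cocycle. Over $\FF_2$ this makes no difference, and for finite $R$ an extra factor $|R|^s$ is harmless. For infinite $R$ a further argument appears to be needed, and Lemmas~\ref{lem:lattice} and~\ref{lem:cert} supply one.

\subsection{Integer homology}
By the universal coefficient theorem, $\tilde H^i(\cG;\QQ/\ZZ)\cong\mathrm{Hom}(\tilde H_i(\cG;\ZZ),\QQ/\ZZ)$, and this group vanishes exactly when $\tilde H_i(\cG;\ZZ)$ does. Theorem~\ref{thm:main} therefore also holds for integer homology. In particular, by Lemmas~\ref{lem:obs} and~\ref{lem:hit}, whp $H_j(\cG_\tau;\ZZ)$ is non-zero on $[\eps,\tau_j^*)$ and zero from $\tau_j^*$ on. This answers the question in \cite[Section~10.4]{CDKS}.

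For example, take $j=d-1$, $\bar p_{d-1}=2$, $\bar p_d=d\log n/n$ and all other entries zero. Then $m_{d-1}=1$ and $m_d=n^{-d+o(1)}$, and from time $1/2$ on the process is the Linial--Meshulam process. Whp the only copies of $M_j$ from time $\tau^-$ on are isolated $(d-1)$-simplices, so we recover the hitting time theorems of~\cite{LP,NP}.

\end{document}
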